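# A Universal Probing Signal for Underspread Linear Systems and Blind Identification in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time-varying linear system can be identified from one input–output pair if its spreading function is confined to a compact delay–Doppler region of area less than one. The known probing signals that achieve this are designed from the region, or from a grid that resolves it. This paper shows that one explicit signal, a Gaussian-weighted impulse train on a quasicrystal, works for all regions at once. It stably identifies every compact region of area less than one. It also determines the system on every measurable region of area less than one, bounded or not. When the region is unknown, a fixed procedure recovers every integrable spreading function that is nonzero on a set of area less than one half. The procedure solves one least-squares problem with a weighted Hankel matrix at each delay–Doppler point. For compact supports it runs in polynomial time, its error is linear in the noise, and it extends to inputs of finite time–bandwidth product. Finally, it is shown that no probing signal is stable on all bounded measurable regions of small area.

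**Index Terms.** Blind identification, delay–Doppler estimation, operator sampling, quasicrystals, time-varying linear systems, universal sampling.

## I. Introduction

Wireless channels and radar scenes act on a signal by superposing delayed and Doppler-shifted copies of it. For $z=(\tau,\nu)$, write $(\rho(z)x)(t)=e^{2\pi i\nu(t-\tau/2)}x(t-\tau)$. Such a system then has the form

$$H_\eta=\int_{\mathbb R^2}\eta(z)\rho(z)\,dz, \tag{1}$$

where $\eta$ is the *spreading function*. The identification problem asks for a probe $x$ such that $H_\eta x$ determines $\eta$.

Kailath [1] and Bello [2] argued that the deciding quantity is the area of the region $S$ that carries $\eta$. Kozek and Pfander [3] and Pfander and Walnut [4], [5] made this rigorous. Every compact $S$ of area less than one admits a stable probe, and no open $S$ of area greater than one does.

These probes are periodically weighted impulse trains, chosen after $S$ is known. No such train can serve all regions. If $x$ has period $P$, then $H_f(I-\rho(P,0))x=0$ for every $f$, and this system can be supported on two arbitrarily small discs. Yet the region is usually part of what one wants to measure.

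Two lines of work treat unknown regions. The first assumes a discrete set of paths. Bajwa, Gedalyahu and Eldar [6] recover finitely many paths in polynomial time by subspace methods, without a grid. Later work uses convex programming [7] or Prony's method [8]. Vlačić, Aubel and Bölcskei [9] show that a Gaussian pulse identifies separated sets of paths of density below one half. These results do not cover diffuse scattering.

The second line allows diffuse scattering. Heckel and Bölcskei [10] and Pfander and Walnut [5] identify unknown supports of area up to one half, and generic systems of area below one. Their probes are tied to a grid, so the extent and resolution of the support must be fixed before transmission. The algorithm of [10] that covers all systems up to area one half solves a combinatorial $\ell^0$ problem.

In this paper, we remove the dependence of the probe on the region, and we carry grid-free polynomial-time recovery over from discrete paths to general spreading functions. The probe is

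$$g(t)=2^{1/4}\sum_{m,n\in\mathbb Z}e^{-\pi\left(n\cos\frac\pi8-m\sin\frac\pi8\right)^2}\,\delta\!\left(t-m\cos\tfrac\pi8-n\sin\tfrac\pi8\right). \tag{2}$$

At each point $z$, a fixed bank of correlators turns $H_\eta g$ into the complex moments of a discrete measure in an auxiliary plane. The mass of this measure at the origin is $\eta(z)$, and the *density* of its atoms is governed by the *area* of the support of $\eta$. Identification thus becomes a Prony problem with infinitely many nodes, in which an entire function serves as the annihilating filter.

Several ideas that we use come from elsewhere.

- Universal sampling sets for bandlimited *functions* were found by Olevskii and Ulanovskii [11]. Matei and Meyer [12], [13] obtained them from quasicrystals, through a duality between physical and internal space. That duality is the model for our construction. Universal uniqueness sets for unbounded measurable spectra appear in [14].
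- Our correlation formula is a form of Poisson summation on model sets. Related identities for Gabor systems are in [15].
- The qualitative existence of our annihilating functions, for compact regions, follows from the interpolation theorem of Seip and Wallstén [16], which also underlies [9]. Our quantitative version uses the weights of Berndtsson and Ortega-Cerdà [17].
- The recovery stage combines Hankel forms on the Fock space [18] with a unit-gain constraint like that of Capon [19].

Section II states the main results. Section III describes the recovery procedure, and Section IV proves that it succeeds. Section V compares the results with earlier work and establishes their limits. Section VI treats radar waveforms of finite time–bandwidth product.

We identify $\mathbb R^2$ with $\mathbb C$. The area of a set $E$ is $|E|$, its closed $\delta$-neighborhood is $E^\delta$, and $B_R$ is the closed disc of radius $R$ about the origin. Unmarked norms of functions and vectors are $L^2$ and $\ell^2$ norms, and $\langle\cdot,\cdot\rangle$ is conjugate-linear in its second argument. Vectors and matrices are boldface and indexed from $0$. The letters $C$ and $c$ denote positive absolute constants. With $[z,z']=\nu\tau'-\nu'\tau$, we have $\rho(z)\rho(z')=e^{\pi i[z,z']}\rho(z+z')$.

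## II. Problem Formulation and Main Results

Let $h_0(t)=2^{1/4}e^{-\pi t^2},h_1,h_2,\dots$ be the orthonormal Hermite functions. As in [3], a *probe* is a tempered distribution $x$ with $\sup_w|\langle x,\rho(w)h_0\rangle|<\infty$. The supremum is then finite with any Schwartz function in place of $h_0$ [20]. Hence $H_\eta x$ is a tempered distribution whenever $\eta$ is integrable or is a finite measure. The measure (2) has bounded mass on unit intervals, so it is a probe.

The *spread* of $\eta$ is the area $|\{\eta\ne0\}|$. A probe $x$ *stably identifies* a bounded measurable set $S$ if there are $0<A\le B<\infty$ with

$$A\|\eta\|\le\|H_\eta x\|\le B\|\eta\|\qquad\text{for all }\eta\in L^2(S). \tag{3}$$

Our quantitative statements use a radius $R\ge1$, a resolution $0<\delta\le1$ and a margin $0<\varepsilon\le1/8$. They refer to the following assumptions.

- **[A1]** $S\subset B_R$ and $|S^\delta|\le1-2\varepsilon$.
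- **[A2]** $S\subset B_R$ and $|S^\delta|\le\frac12-2\varepsilon$.

Every compact set of area less than $1$ satisfies [A1] for some parameters, and every compact set of area less than $1/2$ satisfies [A2]. We put

$$D=\frac1{(\delta\varepsilon)^2}\log\frac R{\delta\varepsilon}.$$

The probe $g$ depends on none of these parameters.

**Theorem 1 (Universal Identification).**

(a) *If $\eta\in L^1(\mathbb R^2)$ has spread less than one and $H_\eta g=0$, then $\eta=0$.*

(b) *The probe $g$ stably identifies every compact set $S$ with $|S|<1$. Under* [A1],
$$e^{-CD}\|\eta\|\le\|H_\eta g\|\le CR\|\eta\|,\qquad\eta\in L^2(S).$$

(c) *Let $S$ be compact with $|S|<1$. For every $\eta\in L^2(S)$ outside a countable union of proper closed subspaces, no other square-integrable function with compact support of area less than one produces the response $H_\eta g$.*

The next theorem concerns the procedure of Table I below. Its parameters are an order $N$, a weight $\alpha$ and a norm bound $\kappa$, and its output is denoted by $\widehat\eta$. The procedure is not given the support.

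**Theorem 2 (Blind Identification).**

(a) *Let $\eta\in L^1(\mathbb R^2)$ have spread less than $1/2$. Run the procedure on $H_\eta g$ with $\alpha=\frac12-N^{-1/2}$ and $\kappa=N$. Then $\widehat\eta(z)\to\eta(z)$ for almost every $z$ as $N\to\infty$.*

(b) *There is an absolute constant $C_0$ with the following property. Let $S$ be compact and satisfy* [A2]*, let $\eta\in L^2(S)$, and let $\zeta\in L^2(\mathbb R)$ be arbitrary noise. Run the procedure on $H_\eta g+\zeta$ with $\alpha=\frac12-\varepsilon$ and $\kappa=e^{C_0D}$. Then, for every $N\ge1$,*

$$\|\widehat\eta-\eta\|_{L^2(B_R)}\le e^{CD}\left(\|\zeta\|+e^{-\varepsilon N/2}\|\eta\|\right). \tag{4}$$

By (4), relative accuracy $\xi$ in the absence of noise requires only $N=O(\varepsilon^{-1}(D+\log(1/\xi)))$ correlators. Given their outputs, the work per delay–Doppler point is polynomial in $1/\delta$, $1/\varepsilon$, $\log R$ and $\log(1/\xi)$.

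The proofs have two parts. Section III reduces both theorems to the existence of certain entire functions, and Section IV constructs them.

## III. Polynomial-Time Blind Identification

The procedure has a linear sampling stage and a nonlinear recovery stage. We first record the geometry behind (2).

Let $\theta=\pi/8$ and
$$L=\{(m\cos\theta+n\sin\theta,\ n\cos\theta-m\sin\theta):m,n\in\mathbb Z\}.$$
This is a rotation of $\mathbb Z^2$, so it is self-dual and has covolume one. Since $\tan\theta=\sqrt2-1$ is irrational, the first coordinates form a dense subgroup $M$ of $\mathbb R$. Each $t\in M$ has a unique partner $t^*$ with $(t,t^*)\in L$.

Put $\Gamma=M\times M$, and attach to $\gamma=(a,b)\in\Gamma$ the *node*
$$\lambda_\gamma=a^*-ib^*\in\mathbb C.$$
Then $\mathcal L=\{(\gamma,\lambda_\gamma):\gamma\in\Gamma\}$ is a lattice of covolume one in $\mathbb R^2\times\mathbb C$.

**Lemma 1.**

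(i) *If $\gamma\ne0$, then $|\gamma||\lambda_\gamma|\ge1/3$.*

(ii) *For bounded sets $E,E'$ and $\delta>0$,*
$$\#\{\gamma\in\Gamma\cap E:\lambda_\gamma\in E'\}\le|E^\delta|\,|(E')^{3/\delta}|.$$

(iii) *For $z\in\mathbb R^2$, $R\ge1$ and $0<s\le1$,*
$$\sum_{\gamma\in\Gamma\cap(z+B_R)}e^{-s\pi|\lambda_\gamma|^2}\le CR^2/s.$$

*Proof.* The point of $L$ indexed by $(m,n)$ satisfies $tt^*=((m+n)^2-2m^2)/\sqrt8$. The numerator is a nonzero integer unless $m=n=0$. This gives (i).

The unimodular map $(m,n)\mapsto(2m+n,m)$ multiplies $t$ by $1+\sqrt2$ and $t^*$ by $1-\sqrt2$. The centered fundamental cube of $\mathcal L$ lies in $B_1\times B_1$. Applying a suitable integer power of this map gives a fundamental domain inside $B_\delta\times B_{3/\delta}$. Its translates by the points counted in (ii) are disjoint, have volume one, and lie in $E^\delta\times(E')^{3/\delta}$. This proves (ii).

By (ii) with $\delta=1$, at most $CR^2(1+r)^2$ terms in (iii) have $|\lambda_\gamma|\le r$. Integration by parts gives (iii). ∎

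### A. The Sampling Stage

For a Schwartz function $\psi$, define the measure
$$g_\psi=\sum_{t\in M}\psi(t^*)\delta_t.$$
Write $g_n=g_{h_n}$, so that $g=g_0$. The sampling stage correlates the received signal $y$ with shifts of the $g_n$:

$$m_n[y](z)=\langle y,\rho(z)g_n\rangle. \tag{5}$$

For Schwartz $y$, this is defined pointwise. For a general tempered distribution $y$, we define $m_n[y]$ as a distribution in $z$ by
$$\langle m_n[y],f\rangle=\langle y,H_fg_n\rangle,\qquad f\in C_c^\infty(\mathbb R^2).$$
This makes sense because $H_f$ has a Schwartz kernel. In every case used below, $m_n[y]$ is a locally integrable function.

**Lemma 2.** *For $f\in C_c^\infty(\mathbb R^2)$ and Schwartz functions $\psi_1,\psi_2$,*

$$\langle H_fg_{\psi_1},\rho(z)g_{\psi_2}\rangle=\sum_{\gamma\in\Gamma}\omega_\gamma(z)f(z+\gamma)\langle\rho(\lambda_\gamma)\psi_1,\psi_2\rangle, \tag{6}$$

*where $\omega_\gamma(z)=e^{-\pi i(ab+a^*b^*+[z,\gamma])}$ for $\gamma=(a,b)$. In particular, $|\omega_\gamma|=1$ and $\omega_0=1$.*

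*Proof.* First let $z=0$. Group the absolutely convergent double sum over impulses by the difference $a$ of their positions. The left side becomes
$$\sum_{a\in M}\ \sum_{(t,s)\in L}\psi_1(s-a^*)\overline{\psi_2(s)}\int f(a,\nu)e^{2\pi i\nu(t-a/2)}\,d\nu.$$
For fixed $a$, the summand is a Schwartz function of $(t,s)$. Its Fourier transform at $(b,b^*)$ is
$$f(a,b)e^{-\pi iab}\int\psi_1(s-a^*)\overline{\psi_2(s)}e^{-2\pi ib^*s}\,ds=f(a,b)e^{-\pi i(ab+a^*b^*)}\langle\rho(a^*,-b^*)\psi_1,\psi_2\rangle.$$
Poisson summation over the self-dual lattice $L$ gives (6) at $z=0$.

For general $z$, apply this case to $\rho(z)^*H_f$, whose spreading function is $v\mapsto e^{-\pi i[z,v]}f(z+v)$. ∎

Put $e_n(w)=(\pi^n/n!)^{1/2}w^n$. We use the standard formulas [21, Ch. 1]

$$\langle\rho(w)h_0,h_n\rangle=e_n(w)e^{-\pi|w|^2/2},\qquad\langle\rho(w)h_n,h_n\rangle=e^{-\pi|w|^2/2}\sum_{k=0}^n\binom nk\frac{(-\pi|w|^2)^k}{k!}, \tag{7}$$

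and the elementary identities

$$\sum_n\alpha^n|e_n(w)|^2=e^{\alpha\pi|w|^2},\qquad e_je_k=\binom{j+k}j^{1/2}e_{j+k}. \tag{8}$$

**Proposition 1 (Moment Formula).** *Let $\eta\in L^1(\mathbb R^2)$. Put $m_n=m_n[H_\eta g]$ and*
$$c_\gamma(z)=\omega_\gamma(z)\,\eta(z+\gamma)\,e^{-\pi|\lambda_\gamma|^2/2},$$
*so that $c_0(z)=\eta(z)$. For almost every $z$,*

$$\sum_\gamma|c_\gamma(z)|e^{\beta\pi|\lambda_\gamma|^2/2}<\infty\quad\text{for all }\beta<1,\qquad m_n(z)=\sum_\gamma c_\gamma(z)e_n(\lambda_\gamma)\quad\text{for all }n. \tag{9}$$

*Moreover, $m_n(z)=O(n^3)$ as $n\to\infty$ for almost every $z$.*

*Proof.* For $0<\beta<1$, a change of variables and Lemma 1(iii) give

$$\int_{B_R}\sum_\gamma|c_\gamma(z)|e^{\beta\pi|\lambda_\gamma|^2/2}\,dz\le\frac{CR^2}{1-\beta}\|\eta\|_1. \tag{10}$$

This proves the first assertion.

By (8), $|e_n(w)|\le\beta^{-n/2}e^{\beta\pi|w|^2/2}$. Hence (10) shows that the series for $m_n$ defines a continuous map from $L^1$ to $L^1_{\rm loc}$. For each test function $f$, the number $\langle H_\eta g,H_fg_n\rangle$ also depends continuously on $\eta\in L^1$, because $g$ is a probe. The two sides of the moment formula agree for $\eta\in C_c^\infty$, by (6) and (7). They therefore agree for all $\eta\in L^1$.

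Taking $\beta=1-1/(n+2)$ gives $\int_{B_R}|m_n|\le CR^2(n+1)\|\eta\|_1$. Thus $\sum_n(n+1)^{-3}|m_n(z)|$ is finite almost everywhere. ∎

**Lemma 3.** *For $f\in L^2(B_R)$ and $y\in L^2(\mathbb R)$,*
$$\|H_fg_n\|\le CR\sqrt{n+1}\,\|f\|,\qquad\|m_n[y]\|_{L^2(B_R)}\le CR\sqrt{n+1}\,\|y\|.$$

*Proof.* Since $s^k/k!\le4^ke^{s/4}$ for $s\ge0$, formula (7) gives
$$|\langle\rho(w)h_n,h_n\rangle|\le\min\{1,5^ne^{-\pi|w|^2/4}\}\le5e^{-\pi|w|^2/(4n+4)}.$$
For smooth $f$ supported in $B_R$, Lemma 2, the Cauchy–Schwarz inequality and Lemma 1(iii) yield
$$\|H_fg_n\|^2=\int\overline{f(z)}\langle H_fg_n,\rho(z)g_n\rangle\,dz\le\|f\|^2\sum_{|\gamma|\le2R}|\langle\rho(\lambda_\gamma)h_n,h_n\rangle|\le CR^2(n+1)\|f\|^2.$$
The first bound follows by density, and the second is its dual. ∎

### B. The Recovery Stage

By (9), the task at the point $z$ is to find the mass at the origin of the measure $\sum_\gamma c_\gamma(z)\delta_{\lambda_\gamma}$ from its moments. Table I does this without locating the other atoms.

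> **Table I. Recovery at a delay–Doppler point $z$**
>
> Parameters: $N\ge1$, $0<\alpha<1/2$, $\kappa\ge1$.
>
> (i) Read the correlator outputs $\widetilde m_n=m_n[y](z)$ for $0\le n<N$.
>
> (ii) Form the $N\times N$ matrix with entries $\widetilde{\mathbf A}_{jk}=\binom{j+k}j^{1/2}\alpha^{(j+k)/2}\,\widetilde m_{j+k}$ for $j+k<N$, and $0$ otherwise.
>
> (iii) Minimize $\sum_{j\ge1}|(\widetilde{\mathbf A}\mathbf q)_j|^2$ over $\mathbf q\in\mathbb C^N$ with $q_0=1$ and $\|\mathbf q\|\le\kappa$.
>
> (iv) Output $\widehat\eta(z)=(\widetilde{\mathbf A}\mathbf q)_0$.

Step (iii) is a least-squares problem over a ball. It can be solved by a singular value decomposition and bisection on one Lagrange multiplier. Our estimates hold for every minimizer. Choosing the one of least norm makes $\widehat\eta$ measurable.

For an entire function $F=\sum_np_n\alpha^{n/2}e_n$, define

$$\|F\|_\alpha^2=\sum_n|p_n|^2=\alpha\int_{\mathbb C}|F(w)|^2e^{-\alpha\pi|w|^2}\,dA(w). \tag{11}$$

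For fixed $F$, this norm is nonincreasing in $\alpha$. By (8), $|F(w)|\le\|F\|_\alpha e^{\alpha\pi|w|^2/2}$.

We call $F$ an *$\alpha$-annihilator for $S$ at $z$* if
$$\|F\|_\alpha<\infty,\qquad F(0)=1,\qquad F(\lambda_\gamma)=0\ \text{ whenever }\gamma\ne0\text{ and }z+\gamma\in S.$$
Annihilators enter only the analysis. The procedure does not need to know one.

**Proposition 2.** *Let $\eta\in L^1$ vanish outside $S$, let (9) hold at $z$, and let $F$ be an $\alpha$-annihilator for $S$ at $z$ with $\|F\|_\alpha\le\kappa$.*

(i) *If $\alpha<1$, then $|\eta(z)|^2\le\kappa^2\sum_n\alpha^n|m_n(z)|^2$.*

(ii) *If $\alpha<1/2$, then for arbitrary data $\widetilde m_0,\dots,\widetilde m_{N-1}$ the output of Table I satisfies*

$$|\widehat\eta(z)-\eta(z)|^2\le4\kappa^4\Big(\sum_{n<N}(2\alpha)^n|\widetilde m_n-m_n(z)|^2+\sum_{n\ge N}(2\alpha)^n|m_n(z)|^2\Big). \tag{12}$$

*Proof.* Let $\mathbf p=(p_n)$ be the coefficient vector of $F$ in (11), so that $p_0=1$. Put $\mathbf v_\gamma=(\alpha^{n/2}e_n(\lambda_\gamma))_{n\ge0}$. Then
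$$\|\mathbf v_\gamma\|^2=e^{\alpha\pi|\lambda_\gamma|^2},\qquad\mathbf v_\gamma^T\mathbf p=F(\lambda_\gamma),\qquad\mathbf v_0=(1,0,0,\dots)^T.$$
Also, $c_\gamma(z)F(\lambda_\gamma)=0$ for every $\gamma\ne0$.

(i) By (9), the series $\sum_\gamma c_\gamma(z)\mathbf v_\gamma$ converges absolutely in $\ell^2$ to $(\alpha^{n/2}m_n(z))_n$. Its product with $\mathbf p^T$ is $\eta(z)$. Apply the Cauchy–Schwarz inequality.

(ii) Since $2\alpha<1$, the series
$$\mathbf A=\sum_\gamma c_\gamma(z)\mathbf v_\gamma\mathbf v_\gamma^T$$
converges absolutely in Hilbert–Schmidt norm, by (9). By (8), its entries are $\mathbf A_{jk}=\binom{j+k}j^{1/2}\alpha^{(j+k)/2}m_{j+k}(z)$. The matrix $\mathbf A$ is symmetric, and

$$\mathbf A\mathbf p=\eta(z)\mathbf v_0. \tag{13}$$

Extend $\widetilde{\mathbf A}$ and the minimizer $\mathbf q$ by zeros, and put $\mathbf E=\widetilde{\mathbf A}-\mathbf A$. Because $\sum_j\binom nj=2^n$, the bracket in (12) equals $\|\mathbf E\|_{\rm HS}^2$.

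Let $\mathbf P$ set the zeroth coordinate to zero. The truncation of $\mathbf p$ to $N$ coordinates is feasible in step (iii), and it has the same image under $\widetilde{\mathbf A}$ as $\mathbf p$. Minimality and (13) give
$$\|\mathbf P\widetilde{\mathbf A}\mathbf q\|\le\|\mathbf P\widetilde{\mathbf A}\mathbf p\|=\|\mathbf P\mathbf E\mathbf p\|\le\kappa\|\mathbf E\|_{\rm HS}.$$
By symmetry and (13), $\mathbf p^T\mathbf A\mathbf q=\eta(z)q_0=\eta(z)$. Since $p_0=1$,
$$\widehat\eta(z)=\mathbf p^T\widetilde{\mathbf A}\mathbf q-\mathbf p^T\mathbf P\widetilde{\mathbf A}\mathbf q=\eta(z)+\mathbf p^T\mathbf E\mathbf q-\mathbf p^T\mathbf P\widetilde{\mathbf A}\mathbf q.$$
Each of the last two terms has modulus at most $\kappa^2\|\mathbf E\|_{\rm HS}$. ∎

*Remark 1.* Step (iii) need not be solved exactly. If $\mathbf q$ is feasible and $\|\mathbf P\widetilde{\mathbf A}\mathbf q\|$ exceeds its minimum by $\xi$, the same proof adds only $\kappa\xi$ to the error.

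## IV. Sufficient Conditions for Identification

We now show that $\alpha$-annihilators exist when the area is below $\alpha$. We use Hörmander's theorem [22] in the following form. Suppose that $\Phi(w)-s|w|^2$ is subharmonic on $\mathbb C$ for some $s>0$, and that $\int|f|^2e^{-\Phi}<\infty$. Then $\bar\partial U=f$ has a solution with
$$\int|U|^2e^{-\Phi}\le\frac2s\int|f|^2e^{-\Phi}.$$

**Proposition 3 (Uniform Annihilators).** *There is an absolute constant $C_0$ with the following property. If $0<\alpha\le1$, $S\subset B_R$ and $|S^\delta|\le\alpha-\varepsilon$, then at every $z\in B_R$ there is an $\alpha$-annihilator $F$ for $S$ with $\|F\|_\alpha\le e^{C_0D}$.*

*Proof.* Put
$$\Lambda=\{0\}\cup\{\lambda_\gamma:z+\gamma\in S\},\qquad r=\frac{20}{\delta\varepsilon},\qquad d=\frac1{6R}.$$
By Lemma 1(i), every nonzero point of $\Lambda$ has modulus at least $d$. By Lemma 1(ii), the number of points of $\Lambda$ in any disc of radius $r$ is at most

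$$1+(\alpha-\varepsilon)(1+3\varepsilon/20)^2\pi r^2\le(\alpha-\varepsilon/2)\pi r^2. \tag{14}$$

Define $\Psi(w)=\log(|w|^2/r^2)+1-|w|^2/r^2$ for $|w|<r$, and $\Psi(w)=0$ otherwise. Then $\Psi\le0$, the function $\Psi$ is $C^1$ away from $0$, and
$$\Delta\Psi=4\pi\delta_0-4r^{-2}1_{B_r}.$$
Set
$$\Phi(w)=\alpha\pi|w|^2+\sum_{\lambda\in\Lambda}\Psi(w-\lambda).$$
By (14), $\Delta\Phi\ge2\pi\varepsilon$. Thus Hörmander's theorem applies with $s=\pi\varepsilon/2$.

Choose a smooth $\chi$ with $0\le\chi\le1$ that equals $1$ on $B_{d/4}$, is supported in $B_{d/2}$, and has $\int|\bar\partial\chi|^2\le C$. The support of $\bar\partial\chi$ is at distance at least $d/4$ from $\Lambda$. On that support, (14) therefore gives $e^{-\Phi}\le(4r/d)^{2\pi r^2}$. We obtain $U$ with $\bar\partial U=\bar\partial\chi$ and
$$\int|U|^2e^{-\Phi}\le C\varepsilon^{-1}(24Rr)^{2\pi r^2}\le e^{CD}.$$

The function $F=\chi-U$ is entire, so $U$ is continuous. Near each $\lambda\in\Lambda$, the weight $e^{-\Phi}$ is at least a positive multiple of $|w-\lambda|^{-2}$, which is not integrable. Hence $U(\lambda)=0$. It follows that $F(0)=1$ and that $F$ vanishes on $\Lambda\setminus\{0\}$. Finally, $\Phi\le\alpha\pi|w|^2$, so (11) gives $\|F\|_\alpha\le1+e^{CD}$. ∎

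For a general measurable region, the nodes need not obey any uniform density bound. We split off a part of small area and handle its nodes by an infinite product.

**Proposition 4 (Measurable Regions).** *Let $S\subset\mathbb R^2$ be measurable, with $|S|<\alpha\le1$. Then $S$ has an $\alpha$-annihilator at almost every $z$.*

*Proof.* Choose $\beta>|S|$ and $\xi>0$ with $\beta+2\pi\xi<\alpha$. Choose a compact $K\subset S$ with $|S\setminus K|<\xi$. Since $|K^\delta|\to|K|$ as $\delta\to0$, Proposition 3 provides a $\beta$-annihilator $F_1$ for $K$ at every $z$.

Let $\Lambda_z=\{\lambda_\gamma:\gamma\ne0,\ z+\gamma\in S\setminus K\}$, and let $n_z(t)=\#(\Lambda_z\cap B_t)$. We claim that

$$\limsup_{t\to\infty}\frac{n_z(t)}{\pi t^2}<\xi\qquad\text{for almost every }z. \tag{15}$$

The torus $(\mathbb R^2\times\mathbb C)/\mathcal L$ has volume one, and $\mathbb C$ acts on it by translating the second coordinate. An invariant function depends only on $z$ and is periodic under the dense group $\Gamma$. The action is therefore ergodic. The function
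$$f(z,w)=\frac1\pi\sum_\gamma1_{S\setminus K}(z+\gamma)\,1_{B_1}(w+\lambda_\gamma)$$
has integral $|S\setminus K|$ over the torus. Wiener's pointwise ergodic theorem [23] gives
$$\frac1{\pi t^2}\int_{B_t}f(z,w+v)\,dA(v)\longrightarrow|S\setminus K|\qquad\text{for almost every }(z,w).$$
The integral on the left is at least $n_z(t-|w|-1)$. This proves (15).

Fix $z$ as in (15). There are $C_z<\infty$ and $t_z>0$ such that $n_z(t)\le\xi\pi t^2+C_z1_{\{t\ge t_z\}}$ for all $t>0$. The product
$$F_2(w)=\prod_{\lambda\in\Lambda_z}\left(1-\frac{w^4}{\lambda^4}\right)$$
is therefore entire. It equals $1$ at $0$ and vanishes on $\Lambda_z$. Moreover,
$$\log|F_2(w)|\le\int_0^\infty\frac{4|w|^4\,n_z(t)}{t(t^4+|w|^4)}\,dt\le\xi\pi^2|w|^2+C_z\log\left(1+\frac{|w|^4}{t_z^4}\right).$$
Hence $|F_1F_2|$ is bounded by a polynomial in $|w|$ times $e^{(\beta+2\pi\xi)\pi|w|^2/2}$. Thus $\|F_1F_2\|_\alpha<\infty$, and $F_1F_2$ is the required annihilator. ∎

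*Proof of Theorem 1.* (a) Let $S=\{\eta\ne0\}$, and choose $\alpha$ with $|S|<\alpha<1$. All the $m_n$ vanish, so Propositions 4 and 2(i) give $\eta(z)=0$ almost everywhere.

(b) The upper bound is Lemma 3 with $n=0$. For the lower bound, apply Propositions 3 and 2(i) with $\alpha=1-\varepsilon$, and integrate over $B_R$. By Lemma 3,
$$\|\eta\|^2\le e^{2C_0D}\,CR^2\sum_n(n+1)(1-\varepsilon)^n\,\|H_\eta g\|^2\le e^{CD}\|H_\eta g\|^2.$$

(c) Let $S'$ range over the finite unions of closed dyadic squares with $|S'|<1$. There are countably many, and every compact set of area less than one lies in one of them. By (b), the subspace
$$V_{S'}=\{\eta\in L^2(S):H_\eta g=H_{\eta'}g\text{ for some }\eta'\in L^2(S')\}$$
is closed.

If $|S\setminus S'|>0$, choose $E\subset S\setminus S'$ with $0<|E|<1-|S'|$. By (a), $1_E\notin V_{S'}$, so $V_{S'}$ is proper. Now suppose that $\eta$ lies in none of these proper subspaces, and that $H_\eta g=H_{\eta'}g$ with $\eta'\in L^2(S')$. Then $|S\setminus S'|=0$. Hence $\eta-\eta'\in L^2(S')$, and (a) gives $\eta=\eta'$. ∎

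*Proof of Theorem 2.* (a) Let $S=\{\eta\ne0\}$, and choose $\beta$ with $|S|<\beta<1/2$. At almost every $z$, the conclusions of Proposition 1 hold and Proposition 4 gives a $\beta$-annihilator $F$. For large $N$ we have $\alpha\ge\beta$, and so $\|F\|_\alpha\le\|F\|_\beta\le N$. By (12),
$$|\widehat\eta(z)-\eta(z)|^2\le C_zN^4\sum_{n\ge N}n^6e^{-2n/\sqrt N}\longrightarrow0.$$

(b) By Proposition 3, inequality (12) holds almost everywhere on $B_R$, with $\widetilde m_n-m_n=m_n[\zeta]$. Integrate it and apply Lemma 3:
$$\|\widehat\eta-\eta\|_{L^2(B_R)}^2\le C\kappa^4R^2\Big(\|\zeta\|^2\sum_{n\ge0}(n+1)e^{-2\varepsilon n}+R^2\|\eta\|^2\sum_{n\ge N}(n+1)e^{-2\varepsilon n}\Big).$$
The two sums are at most $C\varepsilon^{-2}$ and $C\varepsilon^{-2}e^{-\varepsilon N}$, respectively. This gives (4). ∎

## V. Discussion

For stable identification, neither threshold can be raised by any choice of probe. An open region of area greater than one cannot be stably identified even when it is known [4], [5]. The same holds for unknown supports of area greater than one half [10].

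Theorem 1(b) reaches the first threshold with the quantifiers of [4] reversed: the probe is chosen before the region. Theorems 2 and 1(c) give the two conclusions of [10] below their thresholds, for all systems and for generic systems, without a grid or a bounding box in the probe. Theorem 2 also replaces the combinatorial search by a convex problem. Identification of unbounded supports of finite area is posed as an open problem in [10]. Theorems 1(a) and 2(a) give uniqueness and blind recovery for them, though not stability.

The impulses of $g$ are dense on the line, and separated impulses could not do. A uniformly separated train that stably identifies a rectangle must have a rate at least equal to the rectangle's Doppler width [5], and that width is unbounded over rectangles of a given area.

Theorem 1 gives uniqueness for measurable regions and stability for compact ones. The next result shows that this difference is unavoidable. It is the analogue for operators of a theorem in [11], and it follows the idea used there of exploiting long arithmetic progressions.

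**Theorem 3 (Limit of Universality).** *For every probe $x$ and every $\sigma>0$, there is an open set $S\subset\Sigma=(-1,1)^2$ with $|S|<\sigma$ that $x$ does not stably identify.*

*Proof.* Suppose the contrary. Up to a null set, $\Sigma$ is a finite union of open squares of area less than $\sigma$. Hence the upper bound in (3) holds on $L^2(\Sigma)$ with some constant $B$.

Put $T_k=\rho(k,0)$ for $k\in\mathbb Z$. Let $Y$ be the closure of $\{T_kx\}$ in the space of tempered distributions. This set is compact and consists of probes. For $f\in C_c^\infty(\Sigma)$, the operator $H_f$ maps $Y$ continuously into the Schwartz space. The spreading function of $T_k^*H_fT_k$ is $e^{2\pi ik\nu}f$. It follows that the upper bound $B$ holds for every $x'\in Y$.

No probe stably identifies a rectangle of area greater than one [3], so the lower bound on $\Sigma$ fails for every $x'\in Y$. Fix $0<\xi<1/4$. By density and compactness, there are finitely many unit vectors $f_1,\dots,f_l\in C_c^\infty(\Sigma)$ such that each $x'\in Y$ satisfies $\|H_{f_j}x'\|<\xi$ for some $j$. Color each integer $k$ by an index that works for $T_kx$.

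Choose $J$ so large that $P(s)=J^{-1/2}\sum_{j=0}^{J-1}e^{2\pi ijs}$ satisfies $|P(s)|\le\xi$ whenever $\operatorname{dist}(s,\mathbb Z)\ge\xi$. Apply van der Waerden's theorem to the multiples of a large integer. This gives monochromatic progressions $k_j=k_0+jd$, $0\le j<J$, with $d$ arbitrarily large. Passing to a subsequence, we may assume that they all have the same color, with associated function $f$. Put $\eta=e^{2\pi ik_0\nu}P(d\nu)f$. Then
$$H_\eta x=J^{-1/2}\sum_{j=0}^{J-1}T_{k_j}^*\,H_fT_{k_j}x.$$

The functions $H_fT_{k_j}x$ have norm less than $\xi$ and lie in a fixed bounded subset of the Schwartz space. The summands are therefore asymptotically orthogonal as $d\to\infty$. Also, $\|\eta\|\to1$ by the Riemann–Lebesgue lemma. For large $d$ we thus have $\|H_\eta x\|\le2\xi$ and $\|\eta\|\ge1-\xi$.

The open set $S_\xi=\{(\tau,\nu)\in\Sigma:\operatorname{dist}(d\nu,\mathbb Z)<\xi\}$ has area $8\xi$. The function $\eta_\xi=1_{S_\xi}\eta$ satisfies $\|\eta-\eta_\xi\|\le\xi$. Hence
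$$\|\eta_\xi\|\ge1-2\xi,\qquad\|H_{\eta_\xi}x\|\le(2+B)\xi.$$
Take $S=\bigcup_nS_{\xi_n}$ with $\sum_n8\xi_n<\sigma$. The lower bound in (3) fails on $S$, a contradiction. ∎

In particular, the stability constants of a universal probe must depend on the geometry of the region and not only on its area. We do not claim that the dependence $e^{CD}$ is optimal.

## VI. Application: Radar with Finite Time–Bandwidth Product

The probe $g$ has infinite duration and bandwidth. Bajwa, Gedalyahu and Eldar [6] stress that practical inputs must be limited in both. Krahmer and Pfander [24] showed that truncated periodic trains recover a system locally when its support is known. We obtain a blind version for the universal probe.

Let the scene be a finite complex measure $\mu$ supported on a compact set $S$, with total variation $\|\mu\|$. It may combine point targets, extended targets and diffuse clutter. Fix a duration $\mathcal T\ge1$ and a bandwidth $\mathcal W\ge1$, and put
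$$\Omega=[-\mathcal T/2,\mathcal T/2]\times[-\mathcal W/2,\mathcal W/2].$$
For a guard width $r>0$, transmit
$$x=\int_{\Omega^{R+r}}\langle g,\rho(w)h_0\rangle\,\rho(w)h_0\,dw.$$
This is a Schwartz function. Up to Gaussian tails, it has duration $\mathcal T+2R+2r$ and bandwidth $\mathcal W+2R+2r$.

Let $\varphi(z)=\exp(1-(1-|z|^2)^{-1})$ for $|z|<1$, and $\varphi(z)=0$ otherwise. The receiver applies the time–frequency window
$$Q=\int_\Omega\rho(v)Q_0\rho(v)^*\,dv,\qquad Q_0=H_{\varphi(\cdot/\delta)}.$$
With $\operatorname{sinc}s=\sin(\pi s)/(\pi s)$, the spreading function of $Q$ is
$$k(z)=\mathcal{TW}\operatorname{sinc}(\mathcal W\tau)\operatorname{sinc}(\mathcal T\nu)\,\varphi(z/\delta).$$
Consequently, $QH_\mu$ has the smooth spreading function
$$\eta_Q(z)=\int k(z-u)e^{\pi i[z,u]}\,d\mu(u),$$
which is supported in $S^\delta$. This is the image of the scene at resolution $\mathcal W^{-1}\times\mathcal T^{-1}$.

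**Corollary 1.** *Suppose that $S^\delta$ satisfies* [A2]*. Run the procedure on $Q(H_\mu x+\zeta)$ with the parameters of Theorem 2(b). Then*
$$\|\widehat\eta-\eta_Q\|_{L^2(B_R)}\le e^{CD}\Big(\|Q\zeta\|+\mathcal{TW}\,\|\mu\|\big(e^{-c\sqrt{\delta r}}+e^{-\varepsilon N/2}\big)\Big).$$

*Proof.* The input to the procedure is $H_{\eta_Q}g+Q\zeta+QH_\mu(x-g)$. Also, $\|\eta_Q\|\le\|k\|\,\|\mu\|\le\sqrt{\mathcal{TW}}\,\|\mu\|$. By Theorem 2(b), it suffices to bound $\|QH_\mu(g-x)\|$.

Conjugation by $\rho(w)$ gives
$$\|Q_0\rho(w)h_0\|=\delta^2\Big\|\int e^{-2\pi i\delta[w,z]}\varphi(z)\rho(\delta z)h_0\,dz\Big\|.$$
The function $\varphi$ is of Gevrey class $2$, and $z\mapsto\rho(z)h_0$ is a real-analytic map into $L^2$. The derivatives of order $j$ of $\varphi(z)\rho(\delta z)h_0$ therefore have norm at most $C^{j+1}(j!)^2$, uniformly for $\delta\le1$. Integrating by parts $j$ times and optimizing in $j$ gives
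$$\|Q_0\rho(w)h_0\|\le C\delta^2e^{-c\sqrt{\delta|w|}}.$$

By the inversion formula for the short-time Fourier transform [20], $g-x$ is the integral defining $x$, taken instead over the complement of $\Omega^{R+r}$. Its coefficients $\langle g,\rho(w)h_0\rangle$ are bounded. If $|u|\le R$, $v\in\Omega$ and $w\notin\Omega^{R+r}$, then $|u+w-v|>r$. Hence
$$\|Q\rho(u)(g-x)\|\le C\,\mathcal{TW}\int_{|w|>r}\|Q_0\rho(w)h_0\|\,dw\le C\,\mathcal{TW}\,e^{-c\sqrt{\delta r}}.$$
Integrating in $u$ against $|\mu|$ completes the proof. ∎

The truncation error is at most $\xi\|\mu\|$ for a guard width
$$r=O\big(\delta^{-1}(D+\log(\mathcal{TW}/\xi))^2\big).$$
For fixed geometry and accuracy, the extra duration and bandwidth are thus polylogarithmic in $\mathcal{TW}$.

As an example, a scene of $K$ point targets in $B_{R-1}$ meets the hypothesis with $\delta=(16\pi K)^{-1/2}$ and $\varepsilon=1/8$, so that $D=O(K\log(2KR))$. No separation between targets is needed, and the product of delay spread and Doppler spread may be arbitrarily large. The corollary returns the image $\eta_Q$ rather than a list of target parameters.

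## VII. Conclusion

One explicit probe identifies every underspread region, and it does so stably on every compact one. Below area one half the region need not be known, and the spreading function is obtained pointwise from a least-squares problem. For compact supports this recovery takes polynomial time, tolerates noise, and survives truncation of the probe in time and frequency.

Our results do not address the critical areas one and one half themselves. The bound on noise amplification is exponential in $D$, and we have not tested the procedure numerically. The best conditioning that a universal probe can achieve remains to be determined.
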